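# Beyond the mean: moments, typical values and limit laws for the angles of the Gaussian simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Zaporozhets proved that the expected angle sum of a Gaussian simplex in $\mathbb R^d$ equals the angle sum of the regular simplex. We extend this first-moment identity to an asymptotic formula for moments of every order $s\in(-1,1)$, valid uniformly for Gaussian images of all convex cones. For the angles of the simplex we also determine all moments of order $s\ge1$ up to polynomial factors. The angle sum is typically $e^{-d/2+o(d)}$ times the regular value, and it reaches that value with probability $e^{-d/(2e)+o(d)}$. Its logarithm has Gumbel fluctuations. A random spherical simplex has typical normalized volume $e^{-d+o(d)}$, although its mean volume is $2^{-d}$.

## 1. Introduction

A *cone* is a closed convex cone in $\mathbb R^d$ with nonempty interior. Throughout, $Z,Z'$ are independent standard Gaussian vectors in $\mathbb R^d$, and $G$ is a $d\times d$ matrix with independent standard Gaussian entries. The variable $N$ is standard normal, with density $\varphi$ and distribution function $\Phi$. The solid angle of a cone $C$ is $\alpha(C)=\mathbb P[Z\in C]$.

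Let $X_0,\dots,X_d$ be independent standard Gaussian points in $\mathbb R^d$. Let $\beta_k$ be the internal angle of their convex hull at the face $\operatorname{conv}(X_0,\dots,X_k)$, and let $S_k$ be the sum of the internal angles at all $k$-faces. Write $\bar\beta_k$ and $\bar S_k$ for the same quantities for the regular $d$-simplex.

### Previous results

Kabluchko and Zaporozhets [1] proved that $\mathbb ES_0=\bar S_0$. Götze, Kabluchko and Zaporozhets [2] extended this to all face dimensions and all Grassmann angles. In particular, they showed that for every cone
$$\mathbb E\,\alpha(GC)=\alpha(C).\tag{1}$$
They note that their identity also follows from a lemma of McCoy recorded by Amelunxen, Lotz and Walvin. Expected angle sums are also known for Gaussian polytopes [3] and beta simplices [4]. All these results concern first moments.

The closest work beyond the mean is that of Kabluchko [5] on $\alpha_d=\alpha(G\mathbb R_+^d)$, the normalized volume of a spherical simplex with independent uniform vertices. He proved that $\mathbb E\alpha_d^k=\mathbb E\alpha_k^d$ for positive integers $k,d$, and computed the second and third moments. He remarks that almost nothing seems to be known about the full distribution of such quantities.

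### New results

Put
$$p_C(z)=\mathbb P[z+Z'\in C],\qquad \Lambda(s)=\tfrac12(1-s)\log(1-s).$$
Limits are taken as $d\to\infty$.

**Theorem 1 (all cones).**

(a) For each fixed $s\in(-1,1)$, uniformly over all cones $C\subset\mathbb R^d$,
$$\mathbb E\,\alpha(GC)^s=e^{o(d)}\;\mathbb E\left[p_C\!\left(\frac{Z}{\sqrt{1-s}}\right)^{s}\right].$$

(b) For every $\delta>0$ there is $c>0$ such that, for all large $d$ and all cones $C$,
$$\mathbb P\big[\,|\log\alpha(GC)-\mathbb E\log p_C(Z)|>\delta d\,\big]\le e^{-cd}.$$

(c) Suppose $C$ contains a ball of radius $r\le1$ centred at a unit vector. Then for all $d$ and all $s\ge1$,
$$\Big(\frac r{60d}\Big)^s\alpha(C)\le\mathbb E\,\alpha(GC)^s\le\alpha(C).$$

Since $\mathbb E\,p_C(bZ)=\alpha(C)$ for every $b$, identity (1) is the endpoint $s=1$ of the formula in (a), where it is exact. For pointed cones and $d\ge2$, moments of order $s\le-1$ are infinite (see Section 3).

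**Theorem 2 (the Gaussian simplex).**

(a) If $k=o(d)$ and $-1<s<1$, then
$$\frac1d\log\mathbb E(\beta_k/\bar\beta_k)^s\to\Lambda(s).$$
For $s\ge1$ and all $k,d$, we have $(60d^2)^{-s}\bar\beta_k\le\mathbb E\beta_k^s\le\bar\beta_k$.

(b) If $k=o(d)$, then $\frac1d\log(S_k/\bar S_k)\to-\frac12$ in probability. Moreover, for every $x>-\frac12$,
$$\frac1d\log\mathbb P[S_k\ge e^{xd}\bar S_k]\to-x-\tfrac12e^{-2x-1}.$$
In particular, $\mathbb P[S_k\ge\bar S_k]=e^{-d/(2e)+o(d)}$.

(c) If $k/d\to\rho\in(0,1)$, then in probability
$$\frac1d\log\beta_k\to\min_{u\in\mathbb R}\Big\{\frac{u^2}2+(1-\rho)\,\mathbb E\log\Phi(N-u)\Big\}.$$
This limit is strictly smaller than $\lim\frac1d\log\bar\beta_k$.

**Theorem 3 (limit laws).** The variable $\big(\log(\beta_0/\bar\beta_0)+d/2\big)/\sqrt{d/2}$ converges in law to $N$. For every real $x$,
$$\mathbb P\left[2\sqrt{\frac{\log d}d}\Big(\log\frac{S_0}{\bar S_0}+\frac d2\Big)-2\log d+\frac12\log(4\pi\log d)\le x\right]\to e^{-e^{-x}}.$$

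For the orthant, $p_C(z)=\prod_i\Phi(z_i)$. Since $\Phi(N)$ is uniform on $[0,1]$, Theorem 1 immediately gives the following.

**Corollary 4 (random spherical simplices).** We have $\alpha_d^{1/d}\to1/e$ in probability. For $-1<s<1$,
$$(\mathbb E\alpha_d^s)^{1/d}\to\mathbb E\big[\Phi(N/\sqrt{1-s})^s\big].$$

We obtain no rate for the $o(d)$ in Theorem 1(a). For $k$ proportional to $d$ we determine individual angles, but not their sum.

### Method and tools

We write $G$ as a product of rank-one perturbations, refining the dimension lifting of [1]. The factors commute in distribution. After reordering them, each short block acts on a cone like a small increase in a Gaussian translation, and the size of this increase does not depend on the cone. The analysis of one factor is in the spirit of the cavity method for the perceptron [6, 7], where convexity also supplies concentration.

We use two groups of standard facts.

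* **(F1)** Suppose a probability density on a convex set is $e^{-V}$ with $\nabla^2V\succeq\lambda I$. Then $\operatorname{Var}f\le\lambda^{-1}\mathbb E|\nabla f|^2$, and centred 1-Lipschitz functions are sub-Gaussian with variance proxy $1/\lambda$ [8, 9].
* **(F2)** Marginals and convolutions of log-concave laws are log-concave. A nonnegative log-concave variable $Y$ satisfies $\operatorname{Var}Y\le(\mathbb EY)^2$ [10]. A log-concave density on $\mathbb R$ with mean 0 and variance 1 takes a value in $[1/8,1]$ at 0 [11, Lemma 5.5].

The letter $K$ denotes constants that may change from line to line. They never depend on $d$ or on the cone.

## 2. Random translates of a cone

Fix a cone $C$ and put $\psi=\log p_C$. Let $\xi$ be a standard Gaussian vector conditioned on $z+\xi\in C$, with mean $\mu(z)$ and covariance $\Sigma(z)$. Differentiation and (F1) give
$$\nabla\psi=\mu,\qquad\nabla^2\psi=\Sigma-I,\qquad-I\preceq\nabla^2\psi\preceq0.\tag{2}$$
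Put $A=-\Delta\psi=d-\operatorname{tr}\Sigma\in[0,d]$.

Because $C$ is a cone, $\int_C\lambda^de^{-|\lambda x-z|^2/2}dx$ does not depend on $\lambda>0$. Differentiating at $\lambda=1$ gives $d=\mathbb E\langle z+\xi,\xi\rangle$. This is the first relation below, and the other two follow from it and (2):
$$A=|\mu|^2+\langle z,\mu\rangle,\qquad|\mu|\le|z|+\sqrt d,\qquad|\nabla A|\le4|z|+3\sqrt d.\tag{3}$$

For $|s|<1$ and $b\ge0$ with $1+sb^2\ge\frac12$, define
$$F(C,b)=\log\mathbb E\,e^{s\psi(bZ)}.$$
This is finite by (2). Let $\mathbb P_*$ be the measure with density $e^{s\psi(bZ)-F(C,b)}$ with respect to $\mathbb P$. Under $\mathbb P_*$, the functions $A$ and $\mu$ are evaluated at $bZ$. Set
$$a=\mathbb E_*A/d\in[0,1],\qquad q=\mathbb E_*|\mu|^2/d.$$

**Lemma 5.** We have
$$q=\frac{1+b^2}{1+sb^2}\,a,\qquad\partial_bF=-d\,\frac{s(1-s)b}{1+sb^2}\,a,\qquad\mathbb E_*|Z|^2=d+b\,\partial_bF.\tag{4}$$
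If $b\le\bar b$, then with $K$ depending only on $\bar b$,
$$\mathbb E_*|Z|^2+\mathbb E_*|\mu|^2\le Kd,\qquad\operatorname{Var}_*A+\operatorname{Var}_*|\mu|^2\le Kd,\qquad|\partial_ba|\le K.$$

*Proof.* By (2), the law of $Z$ under $\mathbb P_*$ satisfies (F1) with $\lambda=1/2$. All functions below grow at most polynomially, so we may differentiate under expectations and integrate by parts. For a vector field $V(Z)$,
$$\mathbb E_*\langle Z,V\rangle=\mathbb E_*[\operatorname{div}V+sb\langle\mu,V\rangle].$$

Put $w=\mathbb E_*\langle Z,\mu\rangle/d$, so that $\partial_bF=sdw$. The choice $V=\mu(bZ)$ gives $w=b(sq-a)$, while (3) gives $a=q+bw$. Solving these equations yields the first two identities in (4). The choice $V=Z$ yields the third.

The second-moment bounds follow from (4). By (2) and (3), the gradients in $Z$ of $A$, $|\mu|^2$ and $\langle Z,\mu\rangle$ have norm at most $K(|Z|+\sqrt d)$. Their variances are therefore at most $Kd$ by (F1). Finally,
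$$d\,\partial_ba=\mathbb E_*\langle(\nabla A)(bZ),Z\rangle+s\operatorname{Cov}_*(A,\langle Z,\mu\rangle),$$
and both terms are $O(d)$. ∎

Until the end of the proof of Theorem 1(a), fix $s\in(-1,1)\setminus\{0\}$; the case $s=0$ is trivial. Write $\Lambda=\Lambda(s)\ne0$. Constants may now depend on $s$.

For $t\in[0,1]$ define $b(t)\ge0$ by
$$1+s\,b(t)^2=(1-s)^{-t}.$$
The right side exceeds $1/2$, and $b(0)=0$, $b(1)=(1-s)^{-1/2}$. Write $f(C,t)=F(C,b(t))$, and let $a(C,t)$ be the corresponding value of $a$.

The function $b(t)$ is $\frac12$-Hölder. Hence Lemma 5 gives, for $t,t+h\in[0,1]$,
$$\partial_tf=d\Lambda a,\qquad|f(C,t+h)-f(C,t)-d\Lambda h\,a(C,t)|\le Kd|h|^{3/2}.\tag{5}$$
Since $f(C,0)=s\log\alpha(C)$, Theorem 1(a) asserts that
$$\log\mathbb E\,e^{f(GC,0)}=f(C,1)+o(d).$$

## 3. Factorizing the Gaussian matrix

Call a random invertible matrix $M$ *isotropic* if $OMO'\overset d=M$ for all orthogonal $O,O'$. Its law is determined by the law of its singular values, so $M^\top\overset d=M$. If $M,M'$ are independent and isotropic, then $MM'$ is isotropic, and
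$$MM'\overset d=(MM')^\top\overset d=M'M.$$
Thus independent isotropic factors can be reordered. This is Gelfand's trick.

Let $G_k$ be the isotropic $d\times d$ matrix for which $G_k^\top G_k$ is standard Wishart with $d+k$ degrees of freedom. Then $G_0\overset d=G$. For $k\ge1$ put
$$M_k=O\,(I+gg^\top/\chi_k^2)^{-1/2}.$$
Here $O$ is Haar orthogonal, $g$ is standard Gaussian in $\mathbb R^d$, $\chi_k^2$ is chi-squared with $k$ degrees of freedom, and the three are independent. The matrix $M_k$ is isotropic. Factors in products are always taken independent.

**Lemma 6.** $G_{k-1}\overset d=M_kG_k$. Consequently $G\overset d=M_1\cdots M_kG_k$.

*Proof.* Let $W=G_{k-1}^\top G_{k-1}$, and let $x$ be an independent standard Gaussian vector. Their joint density is proportional to
$$(\det W)^{(k-2)/2}e^{-(\operatorname{tr}W+|x|^2)/2}.$$
Substitute $W'=W+xx^\top$ and $u=W'^{-1/2}x$. The Jacobian is $(\det W')^{1/2}$, and $\det W=(1-|u|^2)\det W'$.

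Hence $u$ is independent of the Wishart matrix $W'$ and has density proportional to $(1-|u|^2)^{(k-2)/2}$ on the unit ball. This is the law of $g/\sqrt{|g|^2+\chi_k^2}$, so $I-uu^\top\overset d=M_k^\top M_k$. The identity $W=W'^{1/2}(I-uu^\top)W'^{1/2}$ and isotropy finish the proof. ∎

We next give a crude bound, to be used for the factors with very small or very large $k$. Let $\sigma$ be the uniform probability measure on the unit sphere. Polar coordinates give
$$\alpha(MC)=\int_CJ(M,u)\,\sigma(du),\qquad J(M,u)=|\det M|\,|Mu|^{-d}.\tag{6}$$
For isotropic $M$, the law of $J(M,u)$ does not depend on $u$. Taking $C=\mathbb R^d$ shows that its mean is 1, which also proves (1).

Put $\kappa(M)=\log\mathbb E\,J(M,u)^s$. Apply Jensen's inequality separately to the average over $u\in C$ and to the expectation over $M$. It shows that $\log\mathbb E(\alpha(MC)/\alpha(C))^s$ lies between $\kappa(M)$ and 0. Thus
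$$|\log\mathbb E\,\alpha(MC)^s-s\log\alpha(C)|\le|\kappa(M)|.\tag{7}$$
The identity $J(MM',u)=J(M,M'u/|M'u|)\,J(M',u)$ shows that $\kappa$ is additive over independent isotropic factors.

By Gram–Schmidt orthogonalization,
$$J(G_k,u)\overset d=\chi_{d+k}^{1-d}\prod_{j=k+1}^{d+k-1}\chi_j$$
with independent factors. Use $\mathbb E\chi_n^p=2^{p/2}\Gamma(\frac{n+p}2)/\Gamma(\frac n2)$ and Stirling's formula. If $k/d\to x\in[0,\infty)$, then
$$\frac{\kappa(G_k)}d\to m(x):=\frac s2\int_x^{x+1}\log u\,du-\frac12\int_{x+1-s}^{x+1}\log u\,du.$$
We have $m(0)=\Lambda$, $m(\infty)=0$ and $-m'(x)=H(1/x)$, where
$$H(y)=\frac{1-s}2\log(1+y)-\frac12\log\big(1+(1-s)y\big).$$
Rescaling $x$ gives
$$\int_0^\infty H(a/x)\,dx=\Lambda a\qquad(0\le a\le1).\tag{8}$$
The right side is exactly the rate $\partial_tf/d$ in (5). The proof of Theorem 1(a) rests on this agreement.

Since $H(0)=0$ and $H'$ has constant sign, $|H|$ is increasing. For $0<\varepsilon<1$, restricting the integral in (8) to $[\varepsilon,1/\varepsilon]$ therefore changes it by at most
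$$\omega(\varepsilon):=\int_{(0,\varepsilon)\cup(1/\varepsilon,\infty)}|H(1/x)|\,dx.$$
This tends to 0 as $\varepsilon\to0$.

*Remark.* Let $C$ be pointed and $d\ge2$. Choose a matrix of rank $d-1$ whose kernel meets $C$ only at 0. Near this matrix, (6) bounds $\alpha(MC)$ by a constant times $|\det M|$. Since $1/|\det M|$ is not locally integrable there, $\mathbb E\,\alpha(GC)^{-1}=\infty$.

## 4. The effect of one factor

**Lemma 7.** Fix $\varepsilon\in(0,1)$. Uniformly over cones $C$, $t\in[0,1]$ and $\varepsilon d\le k\le d/\varepsilon$,
$$\log\mathbb E\,e^{f(M_kC,t)}=f(C,t)+H\big(a(C,t)\,d/k\big)+o(1).$$

*Proof.* Put $b=b(t)$ and $\tau=1/\chi_k$. Let $\zeta,\zeta'$ be standard normal variables independent of everything else. Given $M_k$, the pair $(M_k^{-1}Z,M_k^{-1}Z')$ has the law of $(Z+\tau\zeta g,\ Z'+\tau\zeta'g)$. Consequently
$$\mathbb E\,e^{f(M_kC,t)-f(C,t)}=\mathbb E_*U^s,$$
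where
$$U=\int\varphi(u)e^{D(b\zeta+u)}du,\qquad D(\eta)=\psi(bZ+\tau\eta g)-\psi(bZ).$$
Under $\mathbb P_*$, the variables $g,\tau,\zeta$ keep their laws and remain independent of $Z$.

Put $X=\tau\langle\mu(bZ),g\rangle$ and $Q=\tau^2|g|^2$. By (2),
$$-Q\le D''\le0,\qquad\eta X-Q\eta^2/2\le D(\eta)\le\eta X.\tag{9}$$
Each fixed moment of $Q$ and of $d\tau^2$ is bounded for large $d$.

By compactness, it suffices to treat sequences of $(C,t,k)$ along which $b,a,q$ and $d/k$ converge. We use the same letters $b,a,q$ for the limits, and put $y=\lim d/k$ and $c=ya$. We must show that $\mathbb E_*U^s\to e^{H(c)}$.

**Step 1: the limit law of $U$.** For deterministic $z$ and $\theta=\eta/\sqrt d$, set
$$\mathcal R_z(\eta)=\psi(z+\theta g)-\psi(z)-\theta\langle\mu(z),g\rangle.$$
Since $\mu$ is 1-Lipschitz, the Gaussian Poincaré inequality gives $\operatorname{Var}_g\mathcal R_z(\eta)\le\theta^4d$. For fixed $\eta$, integration by parts and (3) give
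$$\mathbb E_g\mathcal R_z(\eta)=-\int_0^\theta v\,\mathbb E_gA(z+vg)\,dv=-\frac{\eta^2A(z)}{2d}+O\Big(\frac{|z|+\sqrt d}d\Big).$$
By Lemma 5, $\mathcal R_{bZ}(\eta)\to-a\eta^2/2$ in $\mathbb P_*$-probability. These functions are concave in $\eta$, so the convergence is locally uniform in probability. Since $d\tau^2\to y$ in probability,
$$D(\eta)-\eta X\to-c\eta^2/2$$
locally uniformly in probability.

Given $(Z,\tau,\zeta)$, the variable $X$ is centred Gaussian. Its variance $\tau^2|\mu|^2$ tends to $yq$ in probability by Lemma 5. So $(X,\zeta)$ converges in law to $(\sqrt{yq}\,N,\zeta)$, with independent components.

The upper bound in (9) controls the tails of the integral defining $U$. Evaluating the limiting Gaussian integral shows that $U$ converges in law to
$$U_\infty=(1+c)^{-1/2}\exp\left(\frac{(\sqrt{yq}\,N+b\zeta)^2}{2(1+c)}-\frac{b^2\zeta^2}2\right).$$

To compute $\mathbb EU_\infty^s$, absorb $e^{-sb^2\zeta^2/2}$ into the law of $\zeta$. This produces a factor $(1+sb^2)^{-1/2}$. By (4), the variance of $\sqrt{yq}\,N+b\zeta$ becomes
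$$v=\frac{c(1+b^2)+b^2}{1+sb^2}.$$
Since $(1+sb^2)(1+c-sv)=1+(1-s)c>0$, we obtain
$$\mathbb EU_\infty^s=(1+c)^{(1-s)/2}\big(1+(1-s)c\big)^{-1/2}=e^{H(c)}.$$
It remains to prove that $U^s$ is uniformly integrable for large $d$.

**Step 2: uniform integrability for $s<0$.** The lower bound in (9) gives $U\ge(1+Q)^{-1/2}e^{-b^2\zeta^2/2}$. Since $|s|b^2\le1/2$,
$$U^s\le(1+Q)^{1/2}e^{\zeta^2/4}.$$
The right side is bounded in $L^{3/2}$.

**Step 3: uniform integrability for $s>0$.** The function $\ell(u)=-u^2/2+D(b\zeta+u)$ satisfies $-(1+Q)\le\ell''\le-1$. Comparing it with parabolas at its maximum gives
$$U\le e^{\max\ell},\qquad\int e^{s\ell}\ge e^{s\max\ell}\sqrt{\frac{2\pi}{s(1+Q)}}.$$
Therefore
$$U^s\le V:=(1+Q)\int e^{-su^2/2}e^{sD(b\zeta+u)}du.$$

We claim that for every real $\eta$,
$$\mathbb E_*\big[(1+Q)e^{sD(\eta)}\mid\tau\big]\le1+d\tau^2.\tag{10}$$
Condition on $\tau$ and put $b'=(b^2+\tau^2\eta^2)^{1/2}$. The case $b'=0$ is trivial. Otherwise, under the untilted measure, $\tilde Z=(bZ+\tau\eta g)/b'$ is standard Gaussian, and
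$$\mathbb E[|g|^2\mid\tilde Z]=\lambda|\tilde Z|^2+(1-\lambda)d,\qquad\lambda=\tau^2\eta^2/b'^2\in[0,1].$$
Also $e^{sD(\eta)}d\mathbb P_*=e^{s\psi(b'\tilde Z)-F(C,b)}d\mathbb P$.

For $s>0$, the identities (4) hold for all $b\ge0$. They show that $F(C,b')\le F(C,b)$, and that $|\tilde Z|^2$ has mean at most $d$ under the tilt with parameter $b'$. This proves (10).

Fix $T>1$. Split $V=V_1+V_2$, where $V_1$ is obtained by inserting the indicator of $\{\max(|u|,|\zeta|,d\tau^2)\le T\}$ into the integral. By (10) and Fubini's theorem, $\mathbb E_*V_2\to0$ as $T\to\infty$, uniformly for large $d$.

By (9),
$$V_1\le K_T(1+Q)e^{K_T|X|}\mathbf 1_{\{d\tau^2\le T\}}.$$
Integrating over $g$ bounds the fourth moment of $e^{K_T|X|}\mathbf 1_{\{d\tau^2\le T\}}$ by $2\mathbb E_*\exp(K_T'|\mu|^2/d)$. This is bounded for large $d$ by (F1), because $|\mu(bZ)|$ is $b$-Lipschitz in $Z$ and has mean $O(\sqrt d)$. By Cauchy–Schwarz, $V_1$ is bounded in $L^2$ for each fixed $T$ and large $d$. Uniform integrability follows. ∎

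## 5. Proof of Theorem 1

### Part (a)

Fix $\varepsilon\in(0,1)$ and a large integer $L$. In this proof, constants may depend on $s$ and $\varepsilon$, but not on $L$. Terms $o(1)$ refer to $d\to\infty$ with $s,\varepsilon,L$ fixed, and are uniform in the cone.

Put $k_0=\lfloor\varepsilon d\rfloor$ and $k_1=\lfloor d/\varepsilon\rfloor$. For $0\le r<L$, let $B_r$ be the product of the $M_k$ with $k_0<k\le k_1$ and $k\equiv r\pmod L$. By Lemma 6 and reordering,
$$G\overset d=R\,B_0B_1\cdots B_{L-1},\qquad R=M_1\cdots M_{k_0}G_{k_1}.$$
Additivity gives $\kappa(R)=\kappa(G_0)-\kappa(G_{k_0})+\kappa(G_{k_1})$. Hence
$$|\kappa(R)|/d\to\omega(\varepsilon).\tag{11}$$

Put $h=L^{-2/3}$. We claim that for every cone $C$, every $r$ and every $t\in[h,1-h]$,
$$\big|\log\mathbb E\,e^{f(B_rC,t)}-f(C,t+1/L)\big|\le\frac dL\big(\omega(\varepsilon)+KL^{-1/3}+o(1)\big).\tag{12}$$

Let $C_j$ be the image of $C$ after $j$ factors of $B_r$ have been applied, and put $f_j(t')=\log\mathbb E\,e^{f(C_j,t')}$. For large $d$ the block has at most $Kd/L$ factors. Applying Lemma 7 conditionally at each step gives
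$$|f_j(t')-f(C,t')|\le Kd/L\qquad\text{for all }t'\in[0,1].\tag{13}$$

Let $\mathbb Q_j$ be the law of $C_j$ tilted by $e^{f(C_j,t)-f_j(t)}$. Then
$$\mathbb E_{\mathbb Q_j}e^{f(C_j,t\pm h)-f(C_j,t)}=e^{f_j(t\pm h)-f_j(t)}.$$
Use (5) for $C_j$ on the left. On the right use (13), and then (5) for $C$. Since $h^{3/2}=1/L$, this yields
$$\mathbb E_{\mathbb Q_j}\exp\big(\pm d\Lambda h\,[a(C_j,t)-a(C,t)]\big)\le e^{Kd/L}.$$
By Markov's inequality, with a larger $K$,
$$\mathbb Q_j\big[\,|a(C_j,t)-a(C,t)|>KL^{-1/3}\big]\le2e^{-d/L}.$$

Suppose the next factor is $M_k$. The function $H$ is bounded and Lipschitz on $[0,1/\varepsilon]$, so Lemma 7 gives
$$\begin{aligned}f_{j+1}(t)-f_j(t)&=\log\mathbb E_{\mathbb Q_j}e^{H(a(C_j,t)d/k)}+o(1)\\&=H\big(a(C,t)\,d/k\big)+O(L^{-1/3})+o(1).\end{aligned}$$
Summing over the block produces a Riemann sum of mesh $L/d$:
$$\log\mathbb E\,e^{f(B_rC,t)}-f(C,t)=\frac dL\left(\int_\varepsilon^{1/\varepsilon}H\big(a(C,t)/x\big)\,dx+O(L^{-1/3})+o(1)\right).$$
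By (8), the integral is within $\omega(\varepsilon)$ of $\Lambda a(C,t)$. Applying (5) with increment $1/L$ proves (12).

For the remaining $t\in[0,1-1/L]$, the left side of (12) is at most $Kd/L$, by (13) and (5).

Now use these bounds for $r=0,\dots,L-1$ with $t=r/L$, each time conditioning on the cone $B_{r+1}\cdots B_{L-1}C$. Only $O(L^{1/3})$ of these times lie outside $[h,1-h]$. The factor $R$ is removed by (7) and (11). Summing the errors gives
$$\limsup_{d\to\infty}\ \sup_C\ \frac1d\big|\log\mathbb E\,\alpha(GC)^s-f(C,1)\big|\le2\omega(\varepsilon)+KL^{-1/3}.$$
Let $L\to\infty$, and then $\varepsilon\to0$. ∎

### Part (b)

Write $F_s$ for $F$, and let $|s|\le1/2$. Lemma 5 and (F1) give, with an absolute constant $K$,
$$0\le\partial_s^2F_s(C,1)=\operatorname{Var}_*\psi(Z)\le Kd.$$
By (4), $|\partial_bF_s|\le K|s|d$ for $b$ between 1 and $(1-s)^{-1/2}$. Thus
$$\big|F_s\big(C,(1-s)^{-1/2}\big)-s\,\mathbb E\psi(Z)\big|\le Ks^2d.$$
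Apply part (a) and Markov's inequality with exponents $\pm s$. The probability in (b) is then at most $2\exp(-|s|\delta d+Ks^2d+o(d))$. A small fixed $|s|$ gives the claim. ∎

### Part (c)

The upper bound follows from (1) and $\alpha\le1$. For the lower bound we use the kernel duality behind the second proof in [1] and the moment computations in [5].

The kernel of the matrix $[G,-Z,-Z']$ is a uniform 2-plane in $\mathbb R^{d+2}$. So is the column span of a Gaussian matrix $\binom Y\Gamma$, where $Y$ is $d\times2$ and $\Gamma$ is $2\times2$. Writing both planes as graphs gives
$$(G^{-1}Z,G^{-1}Z')\overset d=Y\Gamma^{-1}.$$
The angle between the columns of $\Gamma^{-1}$ is uniform on $[0,\pi]$. Hence
$$\mathbb E\,\alpha(GC)^2=\frac1\pi\int_0^\pi\mathbb P[Z\in C,\ Z\cos\theta+Z'\sin\theta\in C]\,d\theta.$$

Let $v$ be the centre of the given ball. By (2) and (3),
$$\mathbb P[Z\in C+v/\sqrt d]=p_C(-v/\sqrt d)\ge e^{-3/2}\alpha(C).$$
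Independently, $|Z'|\le\sqrt{2d}$ with probability at least $1/2$. On these two events, for $\theta\le r/(2d)$, we have $|Z'|\tan\theta\le r/\sqrt d$. Both $Z$ and $Z+Z'\tan\theta$ then lie in $C$. Therefore
$$\mathbb E\,\alpha(GC)^2\ge\frac{e^{-3/2}r}{4\pi d}\,\alpha(C)\ge\frac r{60d}\,\alpha(C).$$

For $1\le s\le2$, use $\alpha^s\ge\alpha^2$. For $s\ge2$, apply Jensen's inequality to $\alpha(GC)^{s-1}$ under the probability measure with density $\alpha(GC)/\alpha(C)$. ∎

## 6. Proof of Theorem 2

Identify $\mathbb R^d$ with $E=\{x\in\mathbb R^{d+1}:\sum_{i=0}^dx_i=0\}$. The map $Gx=\sum_ix_iX_i$ is a standard Gaussian map from $E$ to $\mathbb R^d$. The tangent cone of the regular simplex $\operatorname{conv}(e_0,\dots,e_d)$ at the face $\operatorname{conv}(e_0,\dots,e_k)$ is
$$\mathcal C_k=\{x\in E:x_i\ge0\text{ for }i>k\}.$$
Thus $\beta_k=\alpha(G\mathcal C_k)$ and $\bar\beta_k=\alpha(\mathcal C_k)$.

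**(a)** Let $x=z+\xi$ be the conditioned vector of Section 2 for $C=\mathcal C_k$. Every coordinate has variance at most 1. For $i>k$, the coordinate $x_i$ is nonnegative and log-concave, so (F2) gives
$$\operatorname{Var}x_i\le\min\{1,(\mathbb Ex_i)^2\}\le\mathbb Ex_i.$$
Since the coordinates sum to zero,
$$\operatorname{tr}\Sigma(z)\le k+1-\sum_{i\le k}\mathbb Ex_i\le k+1+\sqrt{k+1}\,|z+\mu(z)|.$$
By Lemma 5, $0\le1-a(\mathcal C_k,t)\le K\sqrt{(k+1)/d}$. For $k=o(d)$, integrating (5) gives
$$f(\mathcal C_k,1)=s\log\bar\beta_k+d\Lambda(s)+o(d).$$
Theorem 1(a) proves the first assertion.

The ratio of inradius to circumradius of the regular simplex is $1/d$. So Theorem 1(c) applies to $\mathcal C_k\supset\mathcal C_0$ with $r=1/d$, and gives the second assertion.

**(b)** Put $Y_d=d^{-1}\log(\beta_k/\bar\beta_k)$. We apply the usual exponential tilting argument to (a). Note that
$$\Lambda'(s)=-\tfrac12\big(1+\log(1-s)\big).$$
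Markov's inequality with small exponents of both signs shows that $Y_d\to\Lambda'(0)=-1/2$, with exponentially small probability of any fixed deviation. The number of $k$-faces is $n_k=\binom{d+1}{k+1}=e^{o(d)}$. A union bound proves the first assertion.

For $x>-1/2$, put $s=1-e^{-2x-1}\in(0,1)$. Then $\Lambda'(s)=x$ and
$$I(x):=sx-\Lambda(s)=x+\tfrac12e^{-2x-1}.$$
Markov's inequality gives $\mathbb P[Y_d\ge x]\le e^{-dI(x)+o(d)}$.

For $s'\in(s,1)$, tilt the law by $e^{s'dY_d}$. By (a) and the same use of Markov's inequality, $Y_d\to\Lambda'(s')>x$ in probability under the tilted law. Undoing the tilt gives
$$\mathbb P[Y_d\ge x]\ge e^{-dI(\Lambda'(s'))+o(d)}.$$
Letting $s'\downarrow s$ matches the upper bound. Finally,
$$\mathbb P[Y_d\ge x+d^{-1}\log n_k]\le\mathbb P[S_k\ge e^{xd}\bar S_k]\le n_k\,\mathbb P[Y_d\ge x].$$
Continuity of $I$ completes the proof of (b).

**(c)** Let $N_0,\dots,N_d$ be independent standard normal variables. For $z\in E$, let $\nu_z$ be the continuous density of $\sum_iN_i$ restricted to the event $\{N_i\ge-z_i\text{ for all }i>k\}$. Conditioning on $\sum_iN_i=0$ gives
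$$p_{\mathcal C_k}(z)=\sqrt{2\pi(d+1)}\,\nu_z(0).$$
The logarithmic Laplace transform of $\nu_z$ is
$$\ell_z(u)=\log\int e^{-uv}\nu_z(v)\,dv=\frac{(d+1)u^2}2+\sum_{i>k}\log\Phi(z_i-u).$$
Since $-1\le(\log\Phi)''\le0$, we have $k+1\le\ell_z''\le d+1$.

At the minimizer $u$ of $\ell_z$, the probability density $e^{-uv-\ell_z(u)}\nu_z(v)$ is log-concave, with mean 0 and variance in $[1,d+1]$. Evaluating it at 0 and using (F2) gives, uniformly in $z$,
$$\log p_{\mathcal C_k}(z)=\min_u\ell_z(u)+O(\log d).\tag{14}$$

A standard Gaussian vector $Z$ in $E$ is an i.i.d. standard normal sample minus its mean, and that mean tends to 0. By the law of large numbers and monotonicity of $\Phi$, for each $u$,
$$\frac{\ell_Z(u)}d\to\frac{u^2}2+(1-\rho)\,\mathbb E\log\Phi(N-u)$$
in probability. These functions are convex, and the limit has second derivative at least $\rho>0$. Their minima therefore converge too.

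By (3) and (F1), $\operatorname{Var}\log p_{\mathcal C_k}(Z)\le Kd$. Hence $d^{-1}\mathbb E\log p_{\mathcal C_k}(Z)$ tends to the same minimum. Theorem 1(b) gives the stated limit.

Taking $z=0$ in (14) gives
$$\frac1d\log\bar\beta_k\to\min_u\Big\{\frac{u^2}2+(1-\rho)\log\Phi(-u)\Big\}.$$
This is strictly larger, by Jensen's inequality and strict concavity of $\log\Phi$. ∎

## 7. Proof of Theorem 3

Let $\beta^{(i)}$ be the angle at $X_i$. We first prove that
$$\max_{0\le i\le d}\left|\log\frac{\beta^{(i)}}{\bar\beta_0}+\frac d2+\frac d2\log\frac{|X_i|^2}d\right|=O_{\mathbb P}(\log d).\tag{15}$$

Let $\lambda$ be uniform on $\operatorname{conv}(e_1,\dots,e_d)$, and put $Y=\sum_{j\ge1}\lambda_jX_j$. Parametrize the unit vectors of $\mathcal C_0$ by $(\lambda-e_0)/|\lambda-e_0|$. This central projection has Jacobian proportional to $|\lambda-e_0|^{-d}$, so (6) gives
$$\frac{\beta^{(0)}}{\bar\beta_0}=|\det G|\,\frac{\mathbb E_\lambda|X_0-Y|^{-d}}{\mathbb E_\lambda(1+|\lambda|^2)^{-d/2}}.\tag{16}$$
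The analogous formula holds at every vertex, with the same determinant.

Since $\mathbb E|\lambda|^2=2/(d+1)$, Jensen's inequality puts the denominator in $[e^{-1},1]$. Moreover $|\det G|\overset d=\prod_{j\le d}\chi_j$ with independent factors. Each $\log\chi_j$ has mean $\frac12\log j+O(1/j)$ and variance $O(1/j)$. Hence
$$\log|\det G|=\frac d2\log d-\frac d2+O_{\mathbb P}(\log d).\tag{17}$$

Put $\eta_{ij}=\langle X_j,X_i/|X_i|\rangle$. For fixed $i$, the variables $\eta_{ij}$ with $j\ne i$ are independent standard normals. By standard Gaussian tail bounds, with probability tending to 1 the matrix $(X_0,\dots,X_d)$ has operator norm at most $3\sqrt d$, and for all $i\ne j$,
$$\frac d2\le|X_i|^2\le2d,\qquad|\eta_{ij}|\le3\sqrt{\log d},\qquad\Big|\sum_{l\ne i}\eta_{il}\Big|\le3\sqrt{d\log d}.$$
We work on this event. The estimates below are written for $i=0$ and hold equally at every vertex.

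First,
$$\mathbb E_\lambda|X_0-Y|^2\le|X_0|^2+6|X_0|\sqrt{(\log d)/d}+18.$$
Jensen's inequality therefore gives
$$\mathbb E_\lambda|X_0-Y|^{-d}\ge|X_0|^{-d}e^{-K\sqrt{\log d}}.$$

For the upper bound put $W=\sum_{j\ge1}\lambda_j\eta_{0j}$. For large $d$ we have $|W|\le|X_0|/2$. Projecting onto $X_0$ gives
$$|X_0-Y|^{-d}\le(|X_0|-W)^{-d}\le|X_0|^{-d}e^{3\sqrt d\,|W|}.$$
Write $\lambda_j=E_j/\sum_lE_l$ with independent standard exponential variables $E_j$. Then $\mathbb E[E_j\mid\lambda]=d\lambda_j$. By conditional Jensen,
$$\begin{aligned}\mathbb E_\lambda e^{\pm3\sqrt d\,W}&\le\prod_j\Big(1\mp\frac{3\eta_{0j}}{\sqrt d}\Big)^{-1}\\&\le\exp\Big(\frac3{\sqrt d}\Big|\sum_j\eta_{0j}\Big|+\frac9d\sum_j\eta_{0j}^2\Big)\le d^K.\end{aligned}$$
Together with (16) and (17), these bounds prove (15).

Now put $\zeta_i=(d-|X_i|^2)/\sqrt{2d}$. These variables are independent, and $\max_i|\zeta_i|=O_{\mathbb P}(\sqrt{\log d})$. Expanding the logarithm in (15) gives, uniformly in $i$,
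$$\log\frac{\beta^{(i)}}{\bar\beta_0}+\frac d2=\sqrt{\frac d2}\,\zeta_i+O_{\mathbb P}(\log d).$$
The central limit theorem for $\zeta_0$ proves the first assertion.

The average of $d+1$ positive numbers is within a factor $d+1$ of their maximum. Therefore
$$\log\frac{S_0}{\bar S_0}+\frac d2=\sqrt{\frac d2}\,\max_i\zeta_i+O_{\mathbb P}(\log d).\tag{18}$$
Cramér's moderate deviation theorem [12, Ch. VIII] gives $\mathbb P[\zeta_0>u]\sim1-\Phi(u)$, uniformly for $0\le u\le K\sqrt{\log d}$. For
$$u_d=\frac{2\log d-\frac12\log(4\pi\log d)+x}{\sqrt{2\log d}},$$
it follows that $(d+1)\,\mathbb P[\zeta_0>u_d]\to e^{-x}$. By independence, $\mathbb P[\max_i\zeta_i\le u_d]\to e^{-e^{-x}}$. The error in (18) vanishes after multiplication by $2\sqrt{(\log d)/d}$, which completes the proof. ∎
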